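\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Ga}{\operatorname{Gamma}}
\newcommand{\IG}{\operatorname{Gamma}^{-1}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title[Half-space KPZ exponents from the Burke property]{KPZ exponents for the half-space log-gamma polymer from the Burke property}
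\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barraquand, Corwin and Das proved that the free energy process of the half-space
log-gamma polymer is tight under the KPZ scaling ($N^{1/3}$ in height, $N^{2/3}$ in
space) when the boundary parameter is a positive constant (supercritical regime) or
is of order $N^{-1/3}$ (critical regime). We give a short, self-contained proof
that handles both regimes, and all those in between, at once. The only algebraic
input is the beta-gamma identity. We use no RSK correspondence, line ensemble or
asymptotic analysis of exact formulas.

The main step is a duality. It expresses the probability that the stationary polymer
avoids the diagonal through a point-to-point polymer whose boundary parameter has
the opposite sign. As a result, raising the boundary parameter of the stationary
polymer from $b>0$ to any fixed larger value lowers its mean free energy by only
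$O(1/b+\log N)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model and the main result}
Write $\IG(\beta)$ for the law of the reciprocal of a $\Ga(\beta)$ variable of unit
rate, and put $\Hs_j:=\{(m,n)\in\Z^2: m\ge n\ge j\}$. Given $\theta>0$ and
$\alpha>-\theta$, attach independent weights to the sites of $\Hs_1$: a weight
$W_{m,n}\sim\IG(2\theta)$ to $(m,n)$ when $m>n$, and a weight
$A_n^\alpha\sim\IG(\theta+\alpha)$ to $(n,n)$. The weight of a path is the product
of the weights of its sites. The point-to-point partition function $Z^\alpha(m,n)$
of the half-space log-gamma polymer is the total weight of the up-right lattice
paths in $\Hs_1$ from $(1,1)$ to $(m,n)$.

With $\Psi=(\log\Gamma)'$ the digamma function, the scaled free energy process is
\begin{equation}\label{e:F}
\F_N^\alpha(s):=\frac{\log Z^\alpha(N+sN^{2/3},N-sN^{2/3})+2N\Psi(\theta)}{N^{1/3}}
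\qquad\text{for } sN^{2/3}\in\Z_{\ge0},
\end{equation}
interpolated linearly in $s$. We view it as a random element of $C[0,r]$ with the
uniform topology, and always take $N$ large enough for this to make sense.

\begin{theorem}\label{t:main}
Fix $\theta,r,M>0$, and let $\alpha_N>-\theta$ be any sequence with
\begin{equation}\label{e:range}
-MN^{-1/3}\le\alpha_N\le M .
\end{equation}
Then the laws of $\F_N^{\alpha_N}$ on $C[0,r]$ are tight. In particular, tightness holds
\begin{enumerate}[leftmargin=20pt]
\item for $\alpha_N=\alpha$, with $\alpha\in(0,\infty)$ fixed;
\item for $\alpha_N=\mu N^{-1/3}$, with $\mu\in\R$ fixed.
\end{enumerate}
\end{theorem}

Statements (1) and (2) are the main result of Barraquand, Corwin and Das
\cite[Theorem 1.1]{BCD}. The contribution of this paper is the proof, which is
completed in Section \ref{s:mod}. Apart from textbook facts about gamma variables
and tightness in $C[0,r]$, everything it uses is proved here.

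\subsection{Half-space polymers with a boundary row}\label{s:two}
Our tool is a family of polymers with one extra row of weights. We first put all
parameter values on one probability space. Take independent uniform variables
$\upsilon_n,\upsilon_n'$, $n\ge1$, independent of the bulk weights $W$. For
$a>-\theta$ and $b\in(-\theta,\theta)$ let
\[
A^a_n:=\text{the $\upsilon_n$-quantile of }\IG(\theta+a),\qquad
B^b_n:=\text{the $\upsilon_n'$-quantile of }\IG(\theta-b),
\]
and set $A_n^\infty:=0$. Gamma laws increase stochastically with their parameter, so
$A_n^a$ decreases in $a$ and $B_n^b$ increases in $b$.

\begin{definition}\label{d:two}
Let $a\in(-\theta,\infty]$ and $b\in(-\theta,\theta)$. Give weight $1$ to $(0,0)$,
weight $B^b_m$ to $(m,0)$, weight $A^a_n$ to $(n,n)$, and weight $W_{m,n}$ to every
other site $(m,n)$ of $\Hs_0$. Let $Z^{a,b}(x)$ be the total weight of the up-right
paths in $\Hs_0$ from $(0,0)$ to $x$. We call $Y^b:=Z^{b,b}$ the \emph{stationary}
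partition function.
\end{definition}

Thus $Z^{\infty,b}$ counts the paths that never return to the diagonal, and
$Z^{\infty,b}(x)/Z^{a,b}(x)$ is the polymer probability of avoiding the diagonal. The
reason to introduce $Y^b$ is that $\log Y^b$ is a random walk along an antidiagonal,
with drift $O(|b|)$. For $b$ of order $N^{-1/3}$, this walk is tight in the scaling
\eqref{e:F}.

\subsection{Ideas in the proof of Theorem \ref{t:main}}
Let $\lambda=LN^{-1/3}$ with $L$ large. We trap the increments of $\log Z^\alpha$
between those of two stationary models, and then control one point.

\begin{enumerate}[label=(\roman*),leftmargin=24pt]\setlength\itemsep{0.5em}
\item \emph{Upper comparison.} If $\alpha\le\lambda$, the increments of
$\log Z^\alpha$ are at most those of $\log Y^\lambda$, by monotonicity. This is not
available for fixed $\alpha>0$, which is the difficult case. We show that the
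inequality survives with a single additive error, which is at most the loss of free
energy at $(N,N)$ when the diagonal of $Y^\lambda$ is made repulsive. The loss is
governed by the probability $\rho$ of avoiding the diagonal. The discrete gradient of
$\rho$ turns out to be, up to a factor $Y^\lambda$, a point-to-point partition
function with boundary parameter $-\lambda$. For that parameter monotonicity does
apply. It bounds $1/\rho$ by a sum of exponentials of a random walk with drift of
order $-\lambda$. The error is therefore $O(1/\lambda)=O(N^{1/3}/L)$.

\item \emph{Lower comparison.} When its parameters are negative and of order
$\lambda$, the polymer of Definition \ref{d:two} is likely to touch the diagonal.
This follows from a moment identity. The paths that touch the diagonal have smaller
increments than the point-to-point polymer, which gives a lower bound in terms of
$Y^{-3\lambda}$.

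\item \emph{Endpoint tightness.} The moment identity bounds the upper tail of
$\F_N^\alpha(0)$. For the lower tail it then suffices to bound the mean from below.
By (i) we know the mean free energy in the presence of a boundary row, and one use of
the Cauchy--Schwarz inequality removes the row.
\end{enumerate}

\subsection{Related works on half-space polymers}
The model goes back to \cite{OSZ}. The proof in \cite{BCD} builds a half-space Gibbsian
line ensemble from the geometric RSK correspondence, takes the point-to-line limit
theorem of Barraquand and Wang \cite{BW} as input, and treats fixed $\alpha>0$ through a
detailed study of pairs of softly non-intersecting random walks. That line ensemble
carries much information that our argument does not. The one-point limit law on the
diagonal was found in \cite{IMS}, and tail bounds for stationary versions of the model
in \cite{ZZ}. We use none of these results.

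The closest earlier argument is that of Ferrari and Occelli \cite{FO}, for exponential
last passage percolation in the critical window. They prove tightness by comparing
increments with stationary half-space models, following the full-space method of Cator
and Pimentel \cite{CP}. Our Lemma \ref{l:mono} is a polymer version of their comparison
inequalities, and the idea in (ii) of forcing the path to touch the diagonal is theirs.
They estimate that event with Fredholm Pfaffians and a Riemann--Hilbert problem.
Dauvergne and Zhang \cite{DZ} obtain tightness, and much more, for exponential last
passage percolation in both regimes. Their tightness proof uses the identity of
\cite{BW} and a construction of joint stationary measures.

The Burke property and the dual weights of Lemma \ref{l:burke} are due to
Sepp\"al\"ainen \cite{Sep} in full space; see \cite{BCS} for their use at zero
temperature. The half-space product-form stationary models appear in \cite{BFO,BKLD}; see
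also \cite{BC}. Lemma \ref{l:mgf} is the half-space form of an identity of Rains \cite{Rai}
and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, which was extended to polymers in
\cite{LS}. Combining two instances of it by Cauchy--Schwarz, as we do in (ii), is the
method of \cite{EJS}.

On the diagonal, our duality (Lemma \ref{l:dual}) is a pathwise form of a special case of
a known identity in law, which exchanges the parameters of the diagonal and of the first
row \cite{BR}, \cite[Proposition 8.1]{BBC}; see \cite{Par} for a continuum version. For the
stationary half-space KPZ equation, Gu and Tao \cite{GT} combined a related symmetry with
stochastic domination in the bound phase, and the proof of Proposition \ref{p:up} is
similar in spirit. To our knowledge, the direct derivation of the duality, its use to
reach the supercritical regime, and the removal of the boundary row in (iii) are new.

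\subsection*{Organization}
Section \ref{s:prop} proves three basic lemmas on $Z^{a,b}$. Section \ref{s:comp} carries
out (i) and (ii), and Section \ref{s:end} carries out (iii). Section \ref{s:mod} deduces
Theorem \ref{t:main}. Appendix \ref{s:app} lists the facts we need about gamma variables
and random walks.

\subsection*{Notations and conventions}
We fix $\theta,r,M$ and set $\ba:=\max\{M,\theta\}$. The constants $c,C\in(0,\infty)$ and
those implicit in $O(\cdot)$ depend only on $\theta,r,M$, and may change between
occurrences. We write $e_1=(1,0)$, $e_2=(0,1)$, and
\[
x_k:=(N+k,N-k),\qquad K:=\lceil rN^{2/3}\rceil .
\]
The relation $(m,n)\preceq(m',n')$ means that $m\le m'$ and $n\ge n'$, so that
$x_0\preceq x_1\preceq\cdots$. A function $h$ is \emph{increasing} if $h(x)\le h(y)$
whenever $x\preceq y$. Each positive partition function is a finite sum of products of
inverse-gamma variables, so its logarithm is integrable.

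\section{Properties of polymers with a boundary row}\label{s:prop}

\subsection{Monotonicity of ratios}
The function $Z^{a,b}$ in rows $n\ge1$, and the function $Z^a$ in rows $n\ge2$, satisfy
$f(n,n)=A^a_nf(n,n-1)$ on the diagonal and
\begin{equation}\label{e:rec}
f(z)=W_z\,\big(f(z-e_1)+f(z-e_2)\big)
\end{equation}
off the diagonal. If $f$ and a positive function $g$ both satisfy \eqref{e:rec} at $z$,
then $W_z$ cancels from $h=f/g$, leaving
\begin{equation}\label{e:avg}
g(z-e_1)\big[h(z)-h(z-e_1)\big]=g(z-e_2)\big[h(z-e_2)-h(z)\big].
\end{equation}
In particular $h(z)$ lies between $h(z-e_1)$ and $h(z-e_2)$.

\begin{lemma}[Monotonicity]\label{l:mono}
Let $-\theta<a\le a'<\infty$ and $-\theta<b\le b'<\theta$. The following ratios are
increasing on $\Hs_1$, and in \textup{(a)} the value $a'=\infty$ is also allowed:
\[
\textup{(a)}\ \ \frac{Z^{a',b'}}{Z^{a,b}},\qquad\quad
\textup{(b)}\ \ \frac{Z^{a',b}}{Z^{a}},\qquad\quad
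\textup{(c)}\ \ \frac{Z^{a'}}{Z^{a,b}-Z^{\infty,b}} .
\]
\end{lemma}

\begin{proof}
Let $f\ge0$ and $g>0$ be functions on $\Hs_j$ that satisfy \eqref{e:rec} in the rows
$n>j$. We claim that $h=f/g$ is increasing provided that
\begin{equation}\label{e:hyp}
m\mapsto h(m,j)\text{ is nondecreasing},\qquad h(n,n)\le h(n,n-1)\text{ for all }n>j .
\end{equation}
Indeed, suppose that $h$ is nondecreasing along row $n-1$. If $m>n$ and
$h(m-1,n)\le h(m-1,n-1)$, then $h(m-1,n)\le h(m,n-1)$, so \eqref{e:avg} gives
\[
h(m-1,n)\le h(m,n)\le h(m,n-1).
\]
By \eqref{e:hyp} we may start at $m=n+1$. Induction on $m$ and then on $n$ proves the claim.
It remains to check \eqref{e:hyp} in the three cases.

(a) Take $j=0$. Then $h(m,0)/h(m-1,0)=B_m^{b'}/B_m^b\ge1$ and
$h(n,n)/h(n,n-1)=A_n^{a'}/A_n^a\le1$.

(b) Take $j=1$. The diagonal is treated as in (a). In row $1$ we have
$f(m,1)\ge W_{m,1}f(m-1,1)$ and $g(m,1)=W_{m,1}g(m-1,1)$.

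(c) Take $j=1$. Here $g=Z^{a,b}-Z^{\infty,b}$ is the weight of the paths that return to the
diagonal. It is positive on $\Hs_1$, vanishes in row $0$, and satisfies \eqref{e:rec} in
all rows $n\ge1$. Hence $h$ is constant in row $1$. On the diagonal,
$g(n,n)=A^a_nZ^{a,b}(n,n-1)\ge A_n^{a'}g(n,n-1)$, while $f(n,n)=A_n^{a'}f(n,n-1)$.
\end{proof}

\subsection{The Burke property and a moment identity}
Fix $b\in(-\theta,\theta)$ and write $Y=Y^b$. The \emph{label} of an edge $\{z-e_i,z\}$ of
$\Hs_0$ is $Y(z)/Y(z-e_i)$. The \emph{dual weights} are defined, for $i>j\ge0$, by
\begin{equation}\label{e:dualw}
\check W_{i,j}:=\left(\frac{Y(i,j)}{Y(i+1,j)}+\frac{Y(i,j)}{Y(i,j+1)}\right)^{-1},
\qquad \check W_{j,j}:=\frac{Y(j+1,j)}{Y(j,j)} .
\end{equation}
Given a down-right lattice path $\gamma$ from the diagonal to row $0$, let $D_\gamma$ be the
set of $(i,j)\in\Hs_0$ such that $(i+1,j+1)$ is coordinatewise at most some site of $\gamma$.

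\begin{lemma}[Burke property]\label{l:burke}
The labels of the edges of $\gamma$ and the dual weights indexed by $D_\gamma$ are mutually
independent. Horizontal labels have law $\IG(\theta-b)$ and vertical labels have law
$\IG(\theta+b)$. Dual weights have law $\IG(\theta-b)$ on the diagonal and $\IG(2\theta)$
off it.
\end{lemma}

\begin{proof}
For a path running along row $0$, the set $D_\gamma$ is empty and the labels are the
$B^b_m$. A general path is reached from such a path by adding the sites $z=(i+1,j+1)$,
$(i,j)\in D_\gamma$, row by row and from left to right. The weight at the new site $z$ is
independent of all the variables obtained so far. We check that each addition preserves
the statement.

If $i=j$, the first edge $\{(j,j),(j+1,j)\}$ of the path is replaced by the edge
$\{z,(j+1,j)\}$. The old label becomes $\check W_{j,j}$, and the new label is
$A^b_{j+1}\sim\IG(\theta+b)$.

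If $i>j$, the corner $(i,j+1)\to(i,j)\to(i+1,j)$ is replaced by $(i,j+1)\to z\to(i+1,j)$.
Let $1/u$ and $1/v$ be the old horizontal and vertical labels, and let $w=1/W_z$. By
\eqref{e:rec} and \eqref{e:dualw}, the reciprocals of the new horizontal label, the new
vertical label and $\check W_{i,j}$ are
\[
\frac{wu}{u+v},\qquad \frac{wv}{u+v},\qquad u+v .
\]
By the beta-gamma identity \eqref{e:bg}, this triple has the same law as $(u,v,w)$.
\end{proof}

For $(m,n)\in\Hs_0$ and $|t|<\theta$, set
$\Lambda_{m,n}(t):=m\log\Gamma(\theta-t)-n\log\Gamma(\theta+t)$. By Lemma \ref{l:burke},
$Y^t(m,n)$ is the product of $m$ horizontal labels in row $0$ and $n$ vertical labels in
column $m$. Thus $\Ex\log Y^t(m,n)=\Lambda_{m,n}'(t)$, and for $|t|\le\theta/2$,
\begin{equation}\label{e:mean}
\Ex\log Y^t(N,N)=\Lambda_{N,N}'(t)=-N\Psi(\theta-t)-N\Psi(\theta+t)=-2N\Psi(\theta)+O(Nt^2).
\end{equation}

\begin{lemma}[Moment identity]\label{l:mgf}
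For $a,b\in(-\theta,\theta)$ and $x\in\Hs_0$,
\[
\Ex\big[Z^{a,b}(x)^{a-b}\big]=\exp\big(\Lambda_x(a)-\Lambda_x(b)\big).
\]
\end{lemma}

\begin{proof}
Let $x=(m,n)$, and write $Z^{a,b}(x)=B_1^b\cdots B_m^b\cdot Z^{a,b}(m,n)/Z^{a,b}(m,0)$. By
\eqref{e:tilt}, weighting by $(B_1^b\cdots B_m^b)^{a-b}$ changes the law of each $B_i^b$,
$i\le m$, into that of $B_i^a$. Hence
\[
\Ex\big[Z^{a,b}(x)^{a-b}\big]
=\left(\frac{\Gamma(\theta-a)}{\Gamma(\theta-b)}\right)^{m}
\Ex\left[\left(\frac{Y^a(m,n)}{Y^a(m,0)}\right)^{a-b}\right].
\]
The last ratio is a product of $n$ independent $\IG(\theta+a)$ labels. By \eqref{e:tilt},
each of them contributes the factor $\Gamma(\theta+b)/\Gamma(\theta+a)$.
\end{proof}

\section{Comparison with the stationary polymer}\label{s:comp}

\subsection{Upper comparison: avoiding the diagonal}
For $0<b\le\theta/2$ define
\[
\Delta_N^b:=\log Y^b(N,N)-\log Z^{\ba,b}(N,N).
\]
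This is nonnegative because $\ba\ge b$.

\begin{proposition}[Upper comparison]\label{p:up}
Let $0<b\le\theta/2$ and $N\ge1$. For all $\alpha\in(-\theta,\ba]$ and all $x,y\in\Hs_1$
with $(N,N)\preceq x\preceq y$,
\begin{equation}\label{e:up}
\frac{Z^\alpha(y)}{Z^\alpha(x)}\le e^{\Delta_N^b}\,\frac{Y^b(y)}{Y^b(x)} .
\end{equation}
Moreover,
\begin{equation}\label{e:cost}
\Ex\,\Delta_N^b\le\log N+C/b .
\end{equation}
\end{proposition}

The bound \eqref{e:cost} rests on the following deterministic identity. Write $Y=Y^b$, and
let $\rho:=Z^{\infty,b}/Y$ be the probability of avoiding the diagonal. Then $\rho=1$ in row
$0$, and $\rho(n,n)=0$ for $n\ge1$.

\begin{lemma}[Duality]\label{l:dual}
For $(i,j)\in\Hs_0$ define
\begin{equation}\label{e:Zcheck}
\check Z(i,j):=Y(i+1,j)\big[\rho(i+1,j)-\rho(i+1,j+1)\big].
\end{equation}
Then $\check Z(i,j)$ is the total weight of the up-right paths in $\Hs_0$ from $(0,0)$ to
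$(i,j)$, computed with the dual weights \eqref{e:dualw}.
\end{lemma}

We derive the proposition first and prove the lemma afterwards.

\begin{proof}[Proof of Proposition \ref{p:up}]
\textbf{Step 1.} We prove \eqref{e:up}. The ratio $h=Z^{\ba,b}/Y$ is at most $1$, and it is
increasing by Lemma \ref{l:mono}(a). Thus $h(y)\le1$ and $h(x)\ge h(N,N)=e^{-\Delta_N^b}$.
By Lemma \ref{l:mono}(b),
\[
\frac{Z^\alpha(y)}{Z^\alpha(x)}\le\frac{Z^{\ba,b}(y)}{Z^{\ba,b}(x)}
=\frac{h(y)}{h(x)}\cdot\frac{Y(y)}{Y(x)}\le e^{\Delta_N^b}\,\frac{Y(y)}{Y(x)} .
\]

\step{2} We express the cost through $\check Z$. Since
$Z^{\ba,b}(N,N)\ge A_N^{\ba}Z^{\infty,b}(N,N-1)$ and $Y(N,N)=A_N^bY(N,N-1)$,
\begin{equation}\label{e:cost1}
\Ex\,\Delta_N^b\le\Psi(\theta+\ba)-\Psi(\theta+b)+\Ex\log\frac1{\rho(N,N-1)} .
\end{equation}
Summing \eqref{e:Zcheck} along column $N$ gives
\[
1=\rho(N,0)-\rho(N,N)=\sum_{j=0}^{N-1}\frac{\check Z(N-1,j)}{Y(N,j)} .
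\]
The term $j=N-1$ equals $\rho(N,N-1)$. Dividing by it and setting $k=N-1-j$, we get
\begin{equation}\label{e:sum}
\frac1{\rho(N,N-1)}=\sum_{k=0}^{N-1}
\frac{Y(N,N-1)}{Y(N,N-1-k)}\cdot\frac{\check Z(N-1,N-1-k)}{\check Z(N-1,N-1)} .
\end{equation}

\step{3} We bound \eqref{e:sum} by a random walk. Apply Lemma \ref{l:burke} to the vertical
path from $(N,N)$ to $(N,0)$, for which $D_\gamma=\{0\le j\le i\le N-1\}$. The first factor
in \eqref{e:sum} equals $V_1\cdots V_k$, where the $V_l$ are i.i.d.\ $\IG(\theta+b)$ and
independent of the dual weights in $D_\gamma$. By Lemma \ref{l:dual}, the second factor is a
function of those dual weights. Up to a shift by $(1,1)$, they are distributed as the weights
of the point-to-point polymer with boundary parameter $-b$. So, jointly in $k$, the second
factor has the law of the left side of
\[
\frac{Z^{-b}(N,N-k)}{Z^{-b}(N,N)}\le\frac{Y^{-b}(N,N-k)}{Y^{-b}(N,N)},\qquad 0\le k\le N-1 .
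\]
This inequality is Lemma \ref{l:mono}(b) with all parameters equal to $-b$. By Lemma
\ref{l:burke}, its right side is $1/(V_1'\cdots V_k')$ with $V_l'$ i.i.d.\ $\IG(\theta-b)$.

It follows that $1/\rho(N,N-1)$ is stochastically dominated by
$\sum_{k=0}^{N-1}e^{\xi_1+\dots+\xi_k}$, where $\xi_l=\log V_l-\log V_l'$ and the sequences
$V$ and $V'$ are taken independent. We have
\[
\Ex\,\xi_1=\Psi(\theta-b)-\Psi(\theta+b)\le-cb,\qquad \Ex\,\xi_1^2\le C .
\]
Lemma \ref{l:king} now bounds the last term of \eqref{e:cost1} by $\log N+C/b$. The other
terms are $O(1)$, and $1/b\ge2/\theta$, so \eqref{e:cost} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dual}]
Set $\check Z(i,-1):=0$. Besides \eqref{e:Zcheck}, we have
\begin{equation}\label{e:Zcheck2}
\check Z(i,j)=Y(i,j+1)\big[\rho(i+1,j+1)-\rho(i,j+1)\big]\qquad\text{for } i>j\ge-1 .
\end{equation}
For $j\ge0$ this is \eqref{e:avg} at $z=(i+1,j+1)$. For $j=-1$ it holds because $\rho=1$ in
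row $0$.

Let $i>j\ge0$. Use \eqref{e:Zcheck} and \eqref{e:Zcheck2} to compute
$\rho(i+1,j)-\rho(i,j+1)$ in two ways, passing first through $(i+1,j+1)$ and then through
$(i,j)$. The result is
\[
\frac{\check Z(i,j)}{Y(i+1,j)}+\frac{\check Z(i,j)}{Y(i,j+1)}
=\frac{\check Z(i,j-1)}{Y(i,j)}+\frac{\check Z(i-1,j)}{Y(i,j)} ,
\]
that is, $\check Z(i,j)=\check W_{i,j}\big(\check Z(i-1,j)+\check Z(i,j-1)\big)$.

On the diagonal, \eqref{e:Zcheck} reads $\check Z(j,j)=Y(j+1,j)\rho(j+1,j)$. For $j=0$ this
is $\check W_{0,0}$. For $j\ge1$ we have $\rho(j,j)=0$, so \eqref{e:Zcheck2} at $(j,j-1)$ gives
$\rho(j+1,j)=\check Z(j,j-1)/Y(j,j)$. Hence $\check Z(j,j)=\check W_{j,j}\check Z(j,j-1)$.
These relations characterize the path sum.
\end{proof}

\subsection{Lower comparison: touching the diagonal}

\begin{proposition}[Lower comparison]\label{p:low}
Fix $L>0$ and put $\lambda=LN^{-1/3}$. For all $N$ large enough (depending on $L$), there is
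an event $\mathsf E$ with $\Pr(\mathsf E^c)\le2e^{-cL^3+CL^2}$ on which
\begin{equation}\label{e:low}
\frac{Z^\alpha(x_k)}{Z^\alpha(x_j)}\ge\frac12\cdot\frac{Y^{-3\lambda}(x_k)}{Y^{-3\lambda}(x_j)}
\qquad\text{for all }\alpha\in[-3\lambda,\infty)\text{ and }0\le j\le k\le K .
\end{equation}
\end{proposition}

\begin{proof}
Take $N$ so large that $K<N$ and $3\lambda\le\min\{1,\theta/2\}$. Put $a=-3\lambda$,
$b=-2\lambda$, and
\[
q:=\frac{Z^{\infty,b}(x_K)}{Z^{a,b}(x_K)},\qquad \mathsf E:=\{q\le\tfrac12\}.
\]

\step{1} We prove \eqref{e:low} on $\mathsf E$. Let $g=Z^{a,b}-Z^{\infty,b}$. The ratio
$Z^{\infty,b}/Z^{a,b}$ is increasing by Lemma \ref{l:mono}(a), so
$\frac12Z^{a,b}\le g\le Z^{a,b}$ at $x_0,\dots,x_K$. Using Lemma \ref{l:mono}(c), then this
bound, and then Lemma \ref{l:mono}(a), we obtain
\[
\frac{Z^\alpha(x_k)}{Z^\alpha(x_j)}\ge\frac{g(x_k)}{g(x_j)}
\ge\frac12\cdot\frac{Z^{a,b}(x_k)}{Z^{a,b}(x_j)}
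\ge\frac12\cdot\frac{Z^{a,a}(x_k)}{Z^{a,a}(x_j)} .
\]

\step{2} We bound $\Pr(\mathsf E^c)$. Write $\Lambda=\Lambda_{x_K}$. Since
$Z^{\infty,b}\le Z^{-\lambda,b}$, the Cauchy--Schwarz inequality and Lemma \ref{l:mgf} give
\[
\big(\Ex\,q^{\lambda/2}\big)^2
\le\Ex\big[Z^{-\lambda,-2\lambda}(x_K)^{\lambda}\big]\,
\Ex\big[Z^{-3\lambda,-2\lambda}(x_K)^{-\lambda}\big]
=e^{\Lambda(-\lambda)-2\Lambda(-2\lambda)+\Lambda(-3\lambda)} .
\]
The exponent equals $\lambda^2\Lambda''(t)$ for some $t\in[-3\lambda,-\lambda]$. Because
$\Psi''<0$,
\[
\Lambda''(t)=(N+K)\Psi'(\theta-t)-(N-K)\Psi'(\theta+t)\le-cN\lambda+CK .
\]
The exponent is therefore at most $-cL^3+CL^2$. Markov's inequality, in the form
$\Pr(q>\frac12)\le2^{\lambda/2}\,\Ex\,q^{\lambda/2}$, completes the proof.
\end{proof}

\section{Endpoint tightness}\label{s:end}

\begin{proposition}[Endpoint tightness]\label{p:end}
Under \eqref{e:range}, we have $\Ex|\F_N^{\alpha_N}(0)|\le C$ for all large $N$.
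\end{proposition}

\begin{proof}
Write $X=\F_N^{\alpha_N}(0)$. Since $|X|=2X^+-X$, it is enough to show that $\Ex X^+\le C$
and $\Ex X\ge-C$.

\step{1} We bound $\Ex X^+$. Take $a=-MN^{-1/3}$ and $b=a-N^{-1/3}$, and let
\[
X':=N^{-1/3}\big(\log Z^{a,b}(N,N)+2N\Psi(\theta)\big).
\]
Lemma \ref{l:mgf}, the mean value theorem and \eqref{e:mean} give $\Ex e^{X'}\le C$. Keeping
only the paths through $(1,1)$, and using $a\le\alpha_N$, we have
$Z^{a,b}(N,N)\ge B_1^bZ^{\alpha_N}(N,N)$. Hence $X^+\le e^{X'}+|\log B_1^b|$, and
$\Ex X^+\le C$.

\step{2} We reduce the bound on $\Ex X$ to a random walk estimate. Since
$Z^{\alpha_N}\ge Z^{\ba}$, we may work with $Z^{\ba}$. From now on let $b=N^{-1/3}$. Let $G_k$ be
the total weight of the up-right paths in $\Hs_1$ from $(k,1)$ to $(N,N)$, with diagonal weights
$A^{\ba}$. Thus $G_1=Z^{\ba}(N,N)$. Decomposing a path at its last site in row $0$ gives
\[
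Z^{\ba,t}(N,N)=\sum_{k=1}^NB_1^t\cdots B_k^t\,G_k .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
Z^{\ba,b}(N,N)^2\le Z^{\ba,4b}(N,N)\cdot G_1\cdot\Sigma,\qquad
\Sigma:=\sum_{k=1}^NT_k\frac{G_k}{G_1},\qquad
T_k:=\prod_{i=1}^k\frac{(B_i^b)^2}{B_i^{4b}} .
\end{equation}
For $t\in\{b,4b\}$, equations \eqref{e:mean} and \eqref{e:cost} show that
\[
\Ex\log Z^{\ba,t}(N,N)=\Ex\log Y^t(N,N)-\Ex\,\Delta_N^t=-2N\Psi(\theta)+O(N^{1/3}).
\]
Taking logarithms and expectations in \eqref{e:cs}, we find
\[
\Ex\log Z^{\ba}(N,N)\ge-2N\Psi(\theta)-CN^{1/3}-\Ex\log\Sigma .
\]

\step{3} We show that $\Ex\log\Sigma\le CN^{1/3}$. The reflection
$(i,j)\mapsto(N+1-j,N+1-i)$ preserves the triangle $\{1\le j\le i\le N\}$ and the law of the
weights in it. So $(G_k/G_1)_{k\le N}$ has the same law as the left side of
\[
\frac{Z^{\ba}(N,N+1-k)}{Z^{\ba}(N,N)}\le\frac{e^{\Delta_N^b}}{V_1\cdots V_{k-1}},
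\qquad 1\le k\le N .
\]
This inequality is \eqref{e:up}, where the $V_l$ are the labels of $Y^b$ down column $N$. They
are i.i.d.\ $\IG(\theta+b)$ by Lemma \ref{l:burke}. The sequence $T$ is independent of $G$, so in
computing the law of $\Sigma$ we may replace it by a copy $\widetilde T$ independent of all the
weights. With the i.i.d.\ variables $\xi_l:=\log(\widetilde T_{l+1}/\widetilde T_l)-\log V_l$,
we obtain
\[
\Ex\log\Sigma\le\Ex\,\Delta_N^b+\Ex\log T_1+\Ex\log\sum_{k=0}^{N-1}e^{\xi_1+\dots+\xi_k}.
\]
Here $\Ex\log T_1\le C$, $\Ex\,\xi_1^2\le C$, and for large $N$,
\[
\Ex\,\xi_1=-2\Psi(\theta-b)+\Psi(\theta-4b)+\Psi(\theta+b)=-\Psi'(\theta)\,b+O(b^2)\le-cb .
\]
By \eqref{e:cost} and Lemma \ref{l:king}, $\Ex\log\Sigma\le2\log N+C/b\le CN^{1/3}$. Together with
Step 2, this gives $\Ex X\ge-C$.
\end{proof}

\section{Modulus of continuity: proof of Theorem \ref{t:main}}\label{s:mod}

For $f\in C[0,r]$, let $\omega_\delta(f):=\sup\{|f(t)-f(s)|:s,t\in[0,r],\ |t-s|\le\delta\}$.

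\begin{proposition}\label{p:mod}
Under \eqref{e:range}, for every $\e>0$,
\begin{equation}\label{e:mod}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\Pr\big(\omega_\delta(\F_N^{\alpha_N})>4\e\big)=0 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
A sequence of random elements of $C[0,r]$ is tight if its values at $0$ are tight and it satisfies
\eqref{e:mod} for every $\e>0$ \cite[Theorem 7.3]{Bil}. These conditions are supplied by
Propositions \ref{p:end} and \ref{p:mod}. Statement (1) is the case $M=\alpha$, and statement (2)
is the case $M=|\mu|+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mod}]
Fix $L\ge M$ and let $\lambda=LN^{-1/3}$. Then $-3\lambda\le\alpha_N\le\ba$. Write
$\F=\F_N^{\alpha_N}$. For $b\in\{\lambda,-3\lambda\}$ define
\[
\Sw^b_N(kN^{-2/3}):=N^{-1/3}\log\frac{Y^b(x_k)}{Y^b(x_0)},\qquad 0\le k\le K,
\]
and interpolate linearly.

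\step{1} We show that $\Sw_N^b$ is tight for fixed $L$. Apply Lemma \ref{l:burke} to a staircase
path through $x_0,\dots,x_K$, continued down to row $0$. It shows that $k\mapsto\log Y^b(x_k)$ has
i.i.d.\ increments, with mean $\Psi(\theta+b)-\Psi(\theta-b)=O(LN^{-1/3})$ and bounded fourth
moment. Consequently
\[
\Ex|\Sw_N^b(t)-\Sw_N^b(s)|^4\le C\big(|t-s|^2+L^4|t-s|^4\big),\qquad s,t\in[0,r].
\]
By Kolmogorov's criterion $\Sw_N^b$ is tight in $C[0,r]$. In particular,
$\lim_{\delta\downarrow0}\limsup_{N}\Pr(\omega_\delta(\Sw_N^b)>\e)=0$.

\step{2} We compare $\F$ with these walks. On the event $\mathsf E$ of Proposition \ref{p:low},
the bounds \eqref{e:low} and \eqref{e:up} give, for grid points $s\le t$,
\[
\Sw_N^{-3\lambda}(t)-\Sw_N^{-3\lambda}(s)-\frac{\log2}{N^{1/3}}
\le\F(t)-\F(s)\le
\Sw_N^{\lambda}(t)-\Sw_N^{\lambda}(s)+\frac{\Delta_N^\lambda}{N^{1/3}} .
\]
The same holds for all $s\le t$ in $[0,r]$, because for a piecewise linear $\phi$ the supremum of
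$\phi(t)-\phi(s)$ over $s\le t$ is attained at grid points. Hence, on $\mathsf E$,
\[
\omega_\delta(\F)\le\omega_\delta(\Sw_N^{\lambda})+\omega_\delta(\Sw_N^{-3\lambda})
+N^{-1/3}\Delta_N^\lambda+N^{-1/3}\log2 .
\]
By \eqref{e:cost} and Markov's inequality,
$\limsup_N\Pr(N^{-1/3}\Delta_N^\lambda>\e)\le C/(\e L)$. With Step 1, this shows that the left
side of \eqref{e:mod} is at most
\[
2e^{-cL^3+CL^2}+\frac{C}{\e L} .
\]
The constants $c,C$ do not depend on $L$, and letting $L\to\infty$ finishes the proof.
\end{proof}

\appendix
\section{Basic properties of gamma variables and random walks}\label{s:app}

If $X\sim\IG(\beta)$, then $\Ex\log X=-\Psi(\beta)$, and each moment of $\log X$ is bounded
uniformly for $\beta$ in a compact subset of $(0,\infty)$. On $(0,\infty)$ we have $\Psi'>0$ and
$\Psi''<0$. The density of $X$ is $x^{-\beta-1}e^{-1/x}/\Gamma(\beta)$, so for $t<\beta$ and
measurable $f\ge0$,
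\begin{equation}\label{e:tilt}
\Ex[X^tf(X)]=\frac{\Gamma(\beta-t)}{\Gamma(\beta)}\,\Ex f(X'),\qquad X'\sim\IG(\beta-t).
\end{equation}

Let $u\sim\Ga(\beta_1)$, $v\sim\Ga(\beta_2)$ and $w\sim\Ga(\beta_1+\beta_2)$ be independent. It is
classical that $u+v$ has the law of $w$ and is independent of $u/(u+v)$. Thus $u/(u+v)$, $u+v$ and
$w$ are independent, and exchanging the last two does not change their joint law. This is the
beta-gamma identity
\begin{equation}\label{e:bg}
\Big(\frac{wu}{u+v},\ \frac{wv}{u+v},\ u+v\Big)\stackrel{(d)}{=}(u,v,w).
\end{equation}

The last lemma is a form of Kingman's inequality \cite{Kin}.

\begin{lemma}\label{l:king}
If $\xi_1,\xi_2,\dots$ are i.i.d.\ with $\Ex\,\xi_1<0$ and $\Ex\,\xi_1^2<\infty$, then for all
$N\ge1$,
\[
\Ex\log\sum_{k=0}^{N-1}e^{\xi_1+\dots+\xi_k}\le\log N+\frac{\Ex\,\xi_1^2}{2|\Ex\,\xi_1|}.
\]
\end{lemma}

\begin{proof}
Let $R_n=\max_{0\le k\le n}(\xi_1+\dots+\xi_k)\ge0$. The left side is at most $\log N+\Ex R_N$. We
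have $R_{N+1}=(\xi_1+R')^+$, where $R'$ is a copy of $R_N$ independent of $\xi_1$. Therefore
\[
\Ex R_N^2\le\Ex R_{N+1}^2\le\Ex\,\xi_1^2+2\,\Ex\,\xi_1\,\Ex R_N+\Ex R_N^2,
\]
which rearranges to $\Ex R_N\le\Ex\,\xi_1^2/(2|\Ex\,\xi_1|)$.
\end{proof}

\section*{Glossary}
\begin{center}
\begin{tabular}{lll}
\toprule
$Z^\alpha$, $\F_N^\alpha$ & point-to-point partition function, scaled free energy & Eq.~\eqref{e:F}\\
$W$, $A^a$, $B^b$ & bulk, diagonal and boundary row weights & Sec.~\ref{s:two}\\
$Z^{a,b}$, $Y^b$ & partition function with a boundary row, stationary case & Def.~\ref{d:two}\\
$\check W$, $\check Z$ & dual weights, dual partition function & Eqs.~\eqref{e:dualw}, \eqref{e:Zcheck}\\
$\Lambda_x$ & exponent in the moment identity & Lem.~\ref{l:mgf}\\
$\Delta_N^b$ & cost of raising the boundary parameter from $b$ to $\ba$ & Prop.~\ref{p:up}\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{BKLD20}

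\bibitem[BBC20]{BBC} G.~Barraquand, A.~Borodin and I.~Corwin.
Half-space Macdonald processes. \emph{Forum Math. Pi} 8 (2020), e11.

\bibitem[BC23]{BC} G.~Barraquand and I.~Corwin.
Stationary measures for the log-gamma polymer and KPZ equation in half-space.
\emph{Ann. Probab.} 51 (2023).

\bibitem[BCD23]{BCD} G.~Barraquand, I.~Corwin and S.~Das.
KPZ exponents for the half-space log-gamma polymer. arXiv:2310.10019.

\bibitem[BCS06]{BCS} M.~Bal\'azs, E.~Cator and T.~Sepp\"al\"ainen.
Cube root fluctuations for the corner growth model associated to the exclusion process.
\emph{Electron. J. Probab.} 11 (2006).

\bibitem[BFO20]{BFO} D.~Betea, P.~L.~Ferrari and A.~Occelli.
Stationary half-space last passage percolation. \emph{Comm. Math. Phys.} (2020). arXiv:1905.08582.

\bibitem[Bil99]{Bil} P.~Billingsley.
\emph{Convergence of Probability Measures}, second edition. Wiley, 1999.

\bibitem[BKLD20]{BKLD} G.~Barraquand, A.~Krajenbrink and P.~Le Doussal.
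Half-space stationary Kardar--Parisi--Zhang equation. \emph{J. Stat. Phys.} 181 (2020).

\bibitem[BR01]{BR} J.~Baik and E.~M.~Rains.
Algebraic aspects of increasing subsequences. \emph{Duke Math. J.} 109 (2001).

\bibitem[BW23]{BW} G.~Barraquand and S.~Wang.
An identity in distribution between full-space and half-space log-gamma polymers.
\emph{Int. Math. Res. Not.} (2023).

\bibitem[CP15]{CP} E.~Cator and L.~P.~R.~Pimentel.
On the local fluctuations of last-passage percolation models.
\emph{Stochastic Process. Appl.} 125 (2015).

\bibitem[DZ26]{DZ} D.~Dauvergne and L.~Zhang.
The directed landscape in half-space. arXiv:2604.10020.

\bibitem[EJS21]{EJS} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen.
Optimal-order exit point bounds in exponential last-passage percolation via the coupling
technique. arXiv:2105.09402.

\bibitem[FO22]{FO} P.~L.~Ferrari and A.~Occelli.
Time-time covariance for last passage percolation in half-space. arXiv:2204.06782.

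\bibitem[GT24]{GT} Y.~Gu and R.~Tao.
Fluctuation exponents of the half-space KPZ at stationarity. arXiv:2410.01653.

\bibitem[IMS22]{IMS} T.~Imamura, M.~Mucciconi and T.~Sasamoto.
Solvable models in the KPZ class: approach through periodic and free boundary Schur measures.
arXiv:2204.08420.

\bibitem[Kin62]{Kin} J.~F.~C.~Kingman.
Some inequalities for the queue GI/G/1. \emph{Biometrika} 49 (1962).

\bibitem[LS22]{LS} B.~Landon and P.~Sosoe.
Upper tail bounds for stationary KPZ models. arXiv:2208.01507.

\bibitem[OSZ14]{OSZ} N.~O'Connell, T.~Sepp\"al\"ainen and N.~Zygouras.
Geometric RSK correspondence, Whittaker functions and symmetrized random polymers.
\emph{Invent. Math.} 197 (2014).

\bibitem[Par22]{Par} S.~Parekh.
Positive random walks and an identity for half-space SPDEs.
\emph{Electron. J. Probab.} 27 (2022), no.~45.

\bibitem[Rai00]{Rai} E.~M.~Rains.
A mean identity for longest increasing subsequence problems. arXiv:math/0004082.

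\bibitem[Sep12]{Sep} T.~Sepp\"al\"ainen.
Scaling for a one-dimensional directed polymer with boundary conditions.
\emph{Ann. Probab.} 40 (2012).

\bibitem[ZZ26]{ZZ} J.~Zeng and X.~Zhang.
Stationary log-gamma polymer in half-space. arXiv:2602.19500.

\end{thebibliography}
\end{document}
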